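\documentclass[pagesize]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathbb B}
\newcommand{\per}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\av}[1]{\langle#1\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Time-periodic Stokes equations with inhomogeneous Dirichlet data in domains with non-compact boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
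\maketitle

\begin{abstract}
The purely oscillatory time-periodic Stokes problem with inhomogeneous data is studied in uniformly $C^3$ domains. For a class containing all such domains above Lipschitz graphs, maximal $L^s$-$L^q$ regularity is shown to be equivalent, for every period, to the Helmholtz decomposition of $L^q$. The conditions on the data are necessary and sufficient. For general domains the equivalence is disproved: a perforated domain is constructed in which the Helmholtz decomposition holds for all $q$, while outside an arbitrarily small neighborhood of $q=2$ the time-periodic problem is ill-posed and the Stokes semigroup grows exponentially.
\end{abstract}

\section{Introduction}

The subject of this article is the $\per$-periodic Stokes system
\begin{equation}\label{S}
\left\{\begin{aligned}
\partial_tu-\Delta u+\nabla p&=f&&\text{in }\T\times\Omega,\\
\Div u&=g&&\text{in }\T\times\Omega,\\
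u&=h&&\text{on }\T\times\partial\Omega,
\end{aligned}\right.
\end{equation}
where $\T:=\R/\per\Z$. Throughout, $n\ge2$ and $\Omega\subset\R^n$ is a domain with uniformly $C^3$ boundary and outer normal $\nu$. Averaging over $\T$ splits \eqref{S} into a steady-state problem and a \emph{purely oscillatory} one, in which all functions have mean zero in time. We are concerned with the latter; for the steady-state part see Remarks \ref{RemCK} and \ref{RemSteady}.

Maximal $L^q$ regularity for \eqref{S} was obtained by \textsc{Kyed} \cite{Ky} in $\R^n$, and for $h=0$ by \textsc{Maekawa} and \textsc{Sauer} \cite{MS} in the half-space, slightly bent half-spaces and bounded domains. \textsc{Celik} and \textsc{Kyed} \cite{CK} admitted $h\ne0$ in the half-space. \textsc{Eiter}, \textsc{Kyed} and \textsc{Shibata} \cite{EKS} derived periodic $L^s$-$L^q$ estimates from $\mathcal R$-bounds, with applications to bounded and exterior domains. In their approach the low frequencies have to be treated separately for each domain.

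For general $\Omega$, the basic result is due to \textsc{Geissert}, \textsc{Heck}, \textsc{Hieber} and \textsc{Sawada} \cite{GHHS}. They showed that the Helmholtz decomposition
\begin{equation}\label{H}
L^q(\Omega)^n=L^q_\sigma(\Omega)\oplus G^q(\Omega)\tag{H$_q$}
\end{equation}
into solenoidal fields and gradients implies maximal regularity of the Stokes operator $A_q$ on finite time intervals. This controls $(\lambda+A_q)^{-1}$ only for large $|\lambda|$. Likewise, the functional calculus obtained under \eqref{H} in \cite{GK,KT} concerns a translate of $A_q$. Small $|\lambda|$ are covered by \textsc{Farwig}, \textsc{Kozono} and \textsc{Sohr} \cite{FKS}, but with $L^q\cap L^2$ or $L^q+L^2$ in place of $L^q$. The periodic problem in $L^q$ needs the resolvent at \emph{every} $\lambda=ik$ with $0\neq k\in\frac{2\pi}{\per}\Z$. It is therefore natural to ask whether \eqref{H} characterizes time-periodic maximal regularity for arbitrary periods. We show that it does under a geometric condition at infinity, and that it does not in general.

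We first describe the data. Let $s,q\in(1,\infty)$, let the subscript $\perp$ indicate mean zero in time, and put $\dot W^{-1,q}(\Omega):=\dot W^{1,q'}(\Omega)'$. The velocity space and its trace space are
\begin{align*}
\E&:=W^{1,s}_\perp(\T;L^q(\Omega))^n\cap L^s_\perp(\T;W^{2,q}(\Omega))^n,\\
\B&:=F^{1-\frac1{2q}}_{s,q}(\T;L^q(\partial\Omega))^n\cap L^s_\perp(\T;W^{2-\frac1q,q}(\partial\Omega))^n.
\end{align*}
For $s=q$, the Triebel--Lizorkin space above is $W^{1-\frac1{2q},q}(\T;L^q(\partial\Omega))$. We call
\begin{equation}\label{data}
(f,g,h,\Phi)\in L^s_\perp(\T;L^q(\Omega))^n\times L^s_\perp(\T;W^{1,q}(\Omega))\times\B\times W^{1,s}_\perp(\T;\dot W^{-1,q}(\Omega))
\end{equation}
\emph{admissible} if, for almost every time,
\begin{equation}\label{comp}
\av{\Phi,\varphi}=\int_{\partial\Omega}h\cdot\nu\,\varphi\,dS-\int_\Omega g\varphi\,dx\qquad\text{for all }\varphi\in C_0^\infty(\overline\Omega).
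\end{equation}
We supplement \eqref{S} with the condition
\begin{equation}\label{flux}
\int_\Omega u\cdot\nabla\varphi\,dx=\av{\Phi,\varphi}\qquad\text{for all }\varphi\in\dot W^{1,q'}(\Omega).
\end{equation}
If $C_0^\infty(\overline\Omega)$ is dense in $\dot W^{1,q'}(\Omega)$, as it is above a Lipschitz graph, then $\Phi$ is determined by $(g,h)$ and \eqref{flux} follows from \eqref{S}. Otherwise, for instance in aperture domains, \eqref{flux} prescribes fluxes.

Every pair
\begin{equation}\label{class}
(u,\nabla p)\in\E\times L^s_\perp(\T;G^q(\Omega))
\end{equation}
produces admissible data, so admissibility is necessary for solvability in this class. We call the problem \emph{$(s,q,\per)$-well-posed} if \eqref{S}, \eqref{flux} has exactly one solution in the class \eqref{class} for all admissible data, and
\begin{equation}\label{est}
\norm u_\E+\norm{\nabla p}_{L^s(L^q)}\simeq
\norm f_{L^s(L^q)}+\norm g_{L^s(W^{1,q})}+\norm h_\B+\norm\Phi_{W^{1,s}(\dot W^{-1,q})}
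\end{equation}
with constants depending only on $\Omega,s,q,\per$.

To state the geometric condition, let $\Omega(x,R)$ be the set of points that can be joined to $x$ by a curve in $\Omega$ of length less than $R$. Let $\Gamma:=\{x\in\Omega:\dist(x,\partial\Omega)<1\}$.

\begin{defn}
The domain $\Omega$ is \emph{wide at infinity} if the following two conditions hold.
\begin{itemize}
\item[\upshape(W1)] There is an $M\ge1$ such that, for each $R\ge1$ and all $x\in\Omega$ outside a bounded set that may depend on $R$,
\[
|\Omega(x,2R)|\le M|\Omega(x,R)|,\qquad
\inf_{c\in\C}\norm{\phi-c}_{L^r(\Omega(x,R))}\le MR\norm{\nabla\phi}_{L^r(\Omega(x,MR))}
\]
for $r\in\{1,2\}$ and all $\phi\in W^{1,2}(\Omega(x,MR))$.
\item[\upshape(W2)] $\displaystyle\lim_{R\to\infty}\ \limsup_{x\in\Omega,\,|x|\to\infty}\frac{|\Gamma\cap\Omega(x,R)|}{|\Omega(x,R)|}=0$.
\end{itemize}
\end{defn}

Both conditions are void for bounded domains. A domain above a Lipschitz graph, however steep, is a bi-Lipschitz image of the half-space and is therefore wide at infinity. So are exterior domains, aperture domains and the paraboloid $\{x_n>|x'|^2\}$.

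\begin{thm}[Main Theorem]\label{Main}
Let $\Omega$ be a uniformly $C^3$ domain that is wide at infinity, and let $s,q\in(1,\infty)$ and $\per>0$. The problem is $(s,q,\per)$-well-posed if and only if \eqref{H} holds. In that case the spectrum of $A_q$ is contained in $[0,\infty)$.
\end{thm}

For example, consider a planar sector of opening $\beta\in(\pi,2\pi)$ with smoothed vertex. There \eqref{H} holds for $|\frac1q-\frac12|<\frac\pi{2\beta}$ and fails for $|\frac1q-\frac12|>\frac\pi{2\beta}$; see \cite{MB,HS}. The same is thus true of well-posedness. For half-spaces with a rough wall no hypothesis remains, and neither the amplitude nor the slope of the wall has to be small:

\begin{cor}\label{Rough}
Let $\gamma\in C^3(\R^{n-1})$ be bounded together with its derivatives up to order three, and let $\Omega=\{x_n>\gamma(x')\}$. The problem is $(s,q,\per)$-well-posed for all $s,q\in(1,\infty)$ and all $\per>0$.
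\end{cor}

In an arbitrary uniformly $C^3$ domain, \eqref{H} is still necessary, and it is sufficient for small periods (Proposition \ref{Reduction}). For a prescribed period, however, (W2) cannot be omitted:

\begin{thm}\label{Counter}
Let $n\ge2$, $q_0>2$ and $\per_0>0$. There is a uniformly smooth domain $\Omega\subset\R^n$, the complement of a union of disjoint closed balls of two sizes, with the following properties.
\begin{itemize}
\item[\upshape(i)] Condition {\upshape(W1)} holds, and \eqref{H} holds for all $q\in(1,\infty)$.
\item[\upshape(ii)] If $q\in(1,q_0']\cup[q_0,\infty)$, the problem is not $(s,q,\per)$-well-posed for any $s\in(1,\infty)$ and any $\per\ge\per_0$. Moreover, $\norm{e^{-tA_q}}\ge e^{2\pi t/\per_0}$ for all $t>0$.
\end{itemize}
\end{thm}

In particular, the translation of $A_q$ in \cite{GK,KT} cannot be removed in general, nor taken arbitrarily small. We do not claim that (W1) and (W2) are necessary for well-posedness. Layers and pipes, for instance, are not wide at infinity and are not covered by Theorem \ref{Main}.

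Theorem \ref{Main} rests on two estimates for the resolvent problem. By \eqref{H}, a solution is controlled by its restriction to $\Gamma$. On the other hand, a reverse H\"older inequality on large balls shows for $q<2$ that a set of small density carries little of its $L^q$ norm. (Reverse H\"older inequalities were applied to the Stokes resolvent by \textsc{Shen} \cite{Sh}, in bounded Lipschitz domains.) Theorem \ref{Counter} exploits that shrinking a periodic perforation preserves the effective conductivity of the Neumann problem but lowers the permeability. On large scales the Neumann problem then sees a homogeneous medium, whereas the Stokes problem sees a checkerboard of high contrast. For such coefficients $L^q$ gradient estimates fail, a phenomenon known from \textsc{Meyers} \cite{Me} and \textsc{Kellogg} \cite{Ke}.

\begin{rem}\label{RemCK}
In \cite[Theorem 1.1]{CK} one has $\Omega=\R^n_+$ and $s=q$. It is assumed there that $g\in W^{1,q}(\T;\dot W^{-1,q}(\R^n_+))$ and $h_n\in W^{1,q}(\T;\dot W^{-1/q,q}(\R^{n-1}))$, so that each integral in \eqref{comp} separately has the regularity required of $\Phi$. That theorem thus follows from Corollary \ref{Rough} with $\gamma=0$, upon adding the classical steady-state solution \cite[Theorem IV.3.2]{Ga}.

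The separate assumptions are not necessary. Let $q\le\frac n{n-1}$ and $u=e^{2\pi it/\per}v(x)$, where $v\in C_0^\infty(\overline{\R^n_+})^n$ and $\int\Div v\neq0$. Then $\Div v\notin\dot W^{-1,q}(\R^n_+)$. The joint condition \eqref{comp} is modeled on the one known for initial-value problems; see \cite[Chapter 7]{PS}.
\end{rem}

\section{Preliminaries}

\subsection{Function spaces}

Functions are complex-valued, and $a\cdot b$ is bilinear. Euclidean balls are denoted by $B_R(x)$, and
\[
\av F_{r,D}:=\Big(\frac1{|D|}\int_D|F|^r\,dx\Big)^{1/r}.
\]
That $\Omega$ is uniformly $C^3$ means the following. In a ball of fixed radius around any boundary point, and after a rigid motion, $\Omega$ coincides with a set $\{x_n>\gamma(x')\}$, and the $C^3$ norms of these functions $\gamma$ are uniformly bounded.

The space $\dot W^{1,q}(\Omega)$ consists of all $\phi\in W^{1,q}_{\rm loc}(\Omega)$ with $\nabla\phi\in L^q(\Omega)^n$, modulo constants, and $G^q$ is the space of their gradients. The space $L^q_\sigma$ is the closure in $L^q$ of the set $C^\infty_{0,\sigma}$ of solenoidal fields in $C_0^\infty(\Omega)^n$. By de Rham's theorem and reflexivity, $L^q_\sigma$ and $G^{q'}$ are the annihilators of each other \cite[Chapter III]{Ga}. Hence \eqref{H} is equivalent to (H$_{q'}$). When it holds, $P_q$ denotes the projection onto $L^q_\sigma$ along $G^q$.

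The trace operator maps $\E$ boundedly onto $\B$. For the half-space this is proved in \cite{DHP,Li}, for functions with values in a UMD space. The present version follows by taking this space to be $\ell^q$ and using uniform partitions of unity in space and time. No other property of $\B$ will be needed.

In Sections 2 and 3, separation of points refers to the inner distance $d$ of $\Omega$, whose balls are the sets $\Omega(x,R)$. Fix a maximal $1$-separated set $\{y_j\}\subset\Omega$. The sets $\Omega(y_j,1)$ cover $\Omega$. Since $|\Omega(x,\frac12)|\ge c>0$ for all $x\in\Omega$, the sets $\Omega(y_j,R)$ have bounded overlap for each fixed $R$. We put
\[
\norm F_{(q,r)}:=\Big(\sum_j\norm F^q_{L^r(\Omega(y_j,1))}\Big)^{1/q}.
\]
Then $\norm F_{(q,q)}\simeq\norm F_q$, and $\norm F_q+\norm F_r\le C\norm F_{(q,r)}$ if $q\le r$.

\subsection{Local regularity}

For a solution of the resolvent problem
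\begin{equation}\label{res}
\lambda u-\Delta u+\nabla p=f,\quad\Div u=0\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,
\end{equation}
we always write $U:=|u|+|\nabla u|+|\nabla^2u|+|\nabla p|$.

\begin{lem}\label{Local}
Let $1<q\le r<\infty$, $x\in\Omega$, $D:=\Omega(x,1)$ and $D':=\Omega(x,2)$. The following estimates hold whenever their right-hand sides are finite, with constants independent of $x$.
\begin{itemize}
\item[\upshape(a)] If $\lambda\in\C$ and $(u,\nabla p)\in W^{2,q}(\Omega)^n\times G^q$ solves \eqref{res}, then
\[\norm U_{L^r(D)}\le C_\lambda\big(\norm f_{L^r(D')}+\norm u_{W^{1,q}(D')}\big).\]
\item[\upshape(b)] If $\nabla\phi\in G^q$ and $\int_\Omega(\nabla\phi-F)\cdot\nabla\varphi=0$ for all $\varphi\in C_0^\infty(\overline\Omega)$, then
\[\norm{\nabla\phi}_{L^r(D)}\le C\big(\norm F_{L^r(D')}+\norm{\nabla\phi}_{L^q(D')}\big).\]
\item[\upshape(c)] If $\nabla\phi\in G^q$ and $\int_\Omega\nabla\phi\cdot\nabla\varphi=-\int_\Omega g\varphi$ for all $\varphi\in C_0^\infty(\overline\Omega)$, then
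\[\norm{\nabla\phi}_{W^{2,q}(D)}\le C\big(\norm g_{W^{1,q}(D')}+\norm{\nabla\phi}_{L^q(D')}\big).\]
\end{itemize}
\end{lem}

\begin{proof}
Cover $D$ by boundedly many small interior balls and boundary patches whose doubles lie in $D'$. On these, apply the classical local regularity theorems for the steady Stokes system \cite[Theorems IV.4.1 and IV.5.1]{Ga} and for the Neumann problem \cite{ADN,SS}. In (a), the $L^q$ norm of the pressure modulo constants is removed from the right-hand side by Ne\v cas' inequality. The exponent is raised from $q$ to $r$ by finitely many applications of Sobolev's embedding on nested patches.
\end{proof}

Summing (a) over the points $y_j$, we obtain
\begin{equation}\label{sum}
\norm U_{(q,r)}\le C_\lambda\big(\norm f_{(q,r)}+\norm u_{W^{1,q}(\Omega)}\big),\qquad 1<q\le r<\infty.
\end{equation}

\subsection{The Stokes operator}

Let $D_q:=W^{2,q}(\Omega)^n\cap W^{1,q}_0(\Omega)^n\cap L^q_\sigma$. Under \eqref{H}, the Stokes operator is $A_q:=-P_q\Delta$ with domain $D_q$.

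\begin{thm}[\cite{GHHS}]\label{GHHS}
Let $\Omega$ be uniformly $C^3$ and assume \eqref{H}. Then $-A_q$ generates an analytic semigroup on $L^q_\sigma$. For all $s\in(1,\infty)$, $T<\infty$ and $F\in L^s(0,T;L^q_\sigma)$, the problem $\partial_tv+A_qv=F$, $v(0)=0$, has a unique solution in $W^{1,s}(0,T;L^q_\sigma)\cap L^s(0,T;D_q)$, and it depends continuously on $F$.
\end{thm}

In particular, the graph norm of $A_q$ is equivalent to the $W^{2,q}$ norm, and
\begin{equation}\label{large}
\norm{(\lambda+A_q)^{-1}}\le C|\lambda|^{-1}\qquad\text{if $\re\lambda\ge0$ and $|\lambda|$ is large.}
\end{equation}
Integration by parts gives $A_{q'}\subset A_q'$. The two operators have a common resolvent point, so they are equal. Hence
\begin{equation}\label{dual}
\sigma(A_q)=\sigma(A_{q'}),
\end{equation}
and $A_2$ is self-adjoint and non-negative. Finally, for $q<2$ there is an integer $N$ such that
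\begin{equation}\label{smooth}
\norm u_{(q,2)}\le C\norm u_{D(A_q^N)}.
\end{equation}
Indeed, \eqref{sum} with $\lambda=0$ and Sobolev's embedding give
\[
\norm u_{(q,r_1)}\le C\big(\norm{A_qu}_{(q,r)}+\norm u_{W^{1,q}(\Omega)}\big)\qquad\text{if }q\le r\le r_1\le2,\quad\tfrac1r-\tfrac1{r_1}\le\tfrac1n,
\]
and \eqref{smooth} follows by iteration.

\section{Proof of Main Theorem}

We first reduce the periodic problem to a question about the spectrum of $A_q$. Wideness plays no role in this part. The inhomogeneous data are removed by a lifting.

\begin{lem}\label{Lift}
Assume \eqref{H}. For all admissible data there is a $v\in\E$ that satisfies $\Div v=g$, $v|_{\partial\Omega}=h$ and \eqref{flux}. Its norm is bounded by a constant times the right-hand side of \eqref{est}.
\end{lem}

\begin{proof}
Subtracting an extension of $h$ in $\E$, we may assume $h=0$. By the Hahn--Banach theorem and \eqref{H}, we have $\dot W^{-1,q}\cong L^q/L^q_\sigma\cong G^q$. Thus $\Phi$ is represented in the sense of \eqref{flux} by a field $V\in W^{1,s}_\perp(\T;G^q)$. By \eqref{comp} and Lemma \ref{Local}(c), $V\in\E$, $\Div V=g$, and $V\cdot\nu=0$ on $\partial\Omega$.

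We shall construct a time-independent linear operator $\mathcal L$ that is bounded from $L^q$ to $L^q_\sigma$ and from $W^{2,q}$ to $W^{2,q}$, and that satisfies $\mathcal LV=V$ on $\partial\Omega$ whenever $V\in W^{2,q}$ is tangential. Then $v:=V-\mathcal LV$ has the required properties.

For $\varrho\in C_0^\infty(\R^n_+)$ and a function $w$ on $\R^n_+$, put
\[
S_\varrho w(y):=\int\varrho(z)\,w(y'+y_nz',y_nz_n)\,dz.
\]
For fixed $z$, the map $y\mapsto(y'+y_nz',y_nz_n)$ is a linear automorphism of $\R^n_+$ that fixes the boundary pointwise. Hence $S_\varrho$ is bounded on $W^{l,q}(\R^n_+)$ for $l\in\{0,2\}$, and it multiplies traces by $\int\varrho$. Integration by parts in $z$ gives
\[
y_n\partial_jS_\varrho w=-S_{\partial_j\varrho}w\quad(j<n),\qquad y_n\partial_nS_\varrho w=-S_{\Div(z\varrho)}w.
\]
Therefore $w\mapsto y_nS_\varrho w$ maps $W^{l,q}(\R^n_+)$ boundedly into $W^{l+1,q}$ of every bounded subset of $\R^n_+$.

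Fix $\varrho$ with $\int\varrho=1$. Take a family of cut-off functions $\zeta$ supported in boundary charts, with bounded overlap and uniformly bounded derivatives, whose sum is $1$ on $\partial\Omega$. Let $\tilde\zeta$ be similar cut-off functions with $\tilde\zeta\zeta=\zeta$. In a chart, use the coordinates $y=(x',x_n-\gamma(x'))$ to define the $\C^{n-1}$-valued function $\Psi:=\tilde\zeta\,y_nS_\varrho(\zeta V')$. Put
\[
\mathcal L_\zeta V:=(\partial_{x_n}\Psi,-\Div_{x'}\Psi).
\]
Since $\gamma\in C^3$, this operator is bounded on $L^q$ and on $W^{2,q}$. Since $\Psi\in W^{1,q}_0(\Omega)^{n-1}$, we have $\mathcal L_\zeta V\in L^q_\sigma$. If $V\in W^{2,q}$, then $\nabla_x\Psi_j=\zeta V_j\,(-\nabla'\gamma,1)$ on $\partial\Omega$. So the trace of $\mathcal L_\zeta V$ is $\zeta\,(V',V'\cdot\nabla'\gamma)$, which equals $\zeta V$ for tangential $V$. We may thus take $\mathcal L:=\sum_\zeta\mathcal L_\zeta$.
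\end{proof}

The passage from resolvents to periodic solutions in the next proposition follows known lines \cite{AB,EKS}. For slip boundary conditions, the necessity of a Helmholtz-type decomposition was shown by \textsc{Hobus} and \textsc{Saal} \cite{HS}.

\begin{prop}\label{Reduction}
Let $\Omega$ be any uniformly $C^3$ domain. The problem is $(s,q,\per)$-well-posed if and only if \eqref{H} holds and $ik+A_q$ is invertible for all $k\in\frac{2\pi}\per\Z\setminus\{0\}$. In particular, \eqref{H} implies well-posedness for all sufficiently small $\per$.
\end{prop}

\begin{proof}
Assume well-posedness, and let $F\in L^q(\Omega)^n$. We solve the problem with data $(e^{ikt}F,0,0,0)$ and take the $k$-th Fourier coefficient. This yields a solution $(u_k,\nabla p_k)\in D_q\times G^q$ of
\begin{equation}\label{mode}
iku_k-\Delta u_k+\nabla p_k=F,\qquad\norm{ku_k}_q+\norm{\nabla p_k}_q\le C\norm F_q,
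\end{equation}
with $C$ independent of $k$. It is unique, because the periodic solution is. As $k\to\infty$, $\Delta u_k\to0$ in the sense of distributions. Taking weak limits along a subsequence, we get $F\in L^q_\sigma+G^q$.

To see that the sum is direct, consider the uniformly bounded operators $R_kF:=iku_k$. By uniqueness they vanish on $G^q$ and satisfy $R_k\varphi=\varphi+(ik)^{-1}R_k\Delta\varphi$ for $\varphi\in C^\infty_{0,\sigma}$. Hence $R_kF\to F$ for all $F\in L^q_\sigma$, and $L^q_\sigma\cap G^q=\{0\}$. So \eqref{H} holds, and unique solvability of \eqref{mode} means that $ik+A_q$ is invertible.

For the converse, Lemma \ref{Lift} allows us to assume that $g$, $h$ and $\Phi$ vanish. The problem then reads
\[
\partial_tu+A_qu=F:=P_qf,\qquad\nabla p=(I-P_q)(f+\Delta u).
\]
Uniqueness follows by taking Fourier coefficients. For existence, choose $\mu>0$ such that $A:=\mu+A_q$ satisfies $\norm{e^{-\per A}}<1$. Let $v$ be the solution of $\partial_tv+Av=F$, $v(0)=0$, on $(0,\per)$ given by Theorem \ref{GHHS}. The value $v(\per)$ lies in the trace space $(L^q_\sigma,D_q)_{1-1/s,s}$, and so does $(I-e^{-\per A})^{-1}v(\per)$. Therefore
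\[
\mathcal KF(t):=v(t)+e^{-tA}(I-e^{-\per A})^{-1}v(\per)
\]
is the periodic solution of the same equation, and $\mathcal K\colon L^s_\perp(\T;L^q_\sigma)\to\E$ is bounded. Put
\[
u:=\mathcal KF+\mu\mathcal K^2F+\mu^2\sum_{k\ne0}e^{ikt}(ik+A_q)^{-1}(ik+A)^{-2}\widehat F(k).
\]
Both resolvents have norm $O(|k|^{-1})$, so the $k$-th term has norm at most $Ck^{-2}\norm F_{L^s(L^q)}$ in $\E$. Thus $\norm u_\E\le C\norm F_{L^s(L^q)}$. The identity $(\partial_t+A_q)\mathcal K=I-\mu\mathcal K$ shows that $\partial_tu+A_qu=F$. This proves one inequality in \eqref{est}, and the other follows from the trace theorem. The last assertion is a consequence of \eqref{large}.
\end{proof}

We come to the central estimate.

\begin{prop}\label{Apriori}
Let $\Omega$ be wide at infinity, let $1<q<2$, and assume \eqref{H}. For every $\lambda\in\C\setminus(-\infty,0]$ there are a bounded open set $K\subset\Omega$ and a constant $C$ such that
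\begin{equation}\label{apriori}
\norm u_{W^{2,q}(\Omega)}\le C\big(\norm{(\lambda+A_q)u}_{(q,2)}+\norm u_{W^{1,q}(K)}\big)\qquad\text{for all }u\in D_q.
\end{equation}
\end{prop}

\begin{proof}
Put $f:=(\lambda+A_q)u$ and $\nabla p:=(I-P_q)\Delta u$, so that \eqref{res} holds. We may assume $\norm f_{(q,2)}<\infty$. Then $\norm U_{(q,2)}<\infty$ by \eqref{sum}. We shall use two parameters $\delta\in(0,1)$ and $R\ge3/\delta$. Constants $C$ depend only on $\Omega,q,\lambda$. Constants $C_\delta$ may also depend on $\delta$, and constants $C_R$ on all parameters.

\emph{Step 1: Reduction to the boundary layer.} We claim that
\begin{equation}\label{layer}
\norm U_q\le C\big(\norm f_q+\norm U_{L^q(\Gamma)}\big).
\end{equation}
Choose a smooth function $\eta$ with bounded derivatives such that $\eta=1$ where $\dist(\cdot,\partial\Omega)\le\frac13$ and $\eta=0$ where $\dist(\cdot,\partial\Omega)\ge\frac23$. The skew-symmetric matrix $\omega_{ij}:=\partial_ju_i-\partial_iu_j$ satisfies $\Div\omega=\Delta u$. Now $(1-\eta)\omega$ is a $W^{1,q}$ limit of skew-symmetric matrices with entries in $C_0^\infty(\Omega)$, so its divergence lies in $L^q_\sigma$. Consequently,
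\[
\nabla p=(I-P_q)\Div(\eta\omega),\qquad\norm{\nabla p}_q\le C\norm U_{L^q(\Gamma)}.
\]
The extension of $(1-\eta)u$ by zero satisfies
\[
(\lambda-\Delta)\big((1-\eta)u\big)=(1-\eta)(f-\nabla p)+2(\nabla\eta\cdot\nabla)u+u\Delta\eta\quad\text{in }\R^n.
\]
Since $\lambda-\Delta\colon W^{2,q}(\R^n)\to L^q(\R^n)$ is invertible, \eqref{layer} follows.

\emph{Step 2: A reverse H\"older inequality.} Let $x\in\Omega$, $B:=\Omega(x,R)$ and $B^*:=\Omega(x,4MR)$. In this step and the next, (W1) is used only for finitely many radii, and only at points within a fixed multiple of $R$ from the center under consideration. All these applications are legitimate if $|x|$ exceeds a bound depending on $\delta$ and $R$. We call such $x$ \emph{remote}, and show for them that
\begin{equation}\label{RH}
\av U_{2,B}\le C\delta\av U_{2,B^*}+C_\delta\av U_{q,B^*}+C\av f_{2,B^*}.
\end{equation}

Let $\chi:=\min\{1,(3-d(x,\cdot)/R)_+\}$, so that $|\nabla\chi|\le1/R$. We test \eqref{res} with $\chi^2\bar u$. For any $c\in\C$ this gives
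\[
\int\chi^2\big(\lambda|u|^2+|\nabla u|^2\big)=\int\chi\bar u\cdot\big(\chi f-2(\nabla\chi\cdot\nabla)u+2(p-c)\nabla\chi\big).
\]
As $\lambda\notin(-\infty,0]$, we have $a+b\le C|\lambda a+b|$ for all $a,b\ge0$. Young's inequality therefore bounds $\int_{\Omega(x,2R)}(|u|^2+|\nabla u|^2)$ by the right-hand side of \eqref{Cacc} below. Summing the squares of the estimates in Lemma \ref{Local}(a), with both exponents equal to $2$, over the sets $\Omega(y_j,1)$ that meet $B$, we arrive at
\begin{equation}\label{Cacc}
\int_BU^2\le C\int_{\Omega(x,3R)}\big(|f|^2+R^{-2}|u|^2+R^{-2}|p-c|^2\big).
\end{equation}

We take for $c$ the mean of $p$ over $\Omega(x,4R)$. Let $\{z_j\}$ be a maximal $\delta R$-separated subset of $\Omega(x,3R)$, and let $c_j$ be the mean of $p$ over $Z_j:=\Omega(z_j,\delta R)$. The sets $Z_j$ cover $\Omega(x,3R)$ and lie in $\Omega(x,4R)$. The sets $\Omega(z_j,M\delta R)$ lie in $B^*$, and by the doubling property their overlap is bounded in terms of $M$. Moreover, $|B^*|\le C|B|$ and $|B^*|\le C_\delta|Z_j|$. The Poincar\'e inequalities with $r=2$ and $r=1$ yield
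\[
\sum_j\int_{Z_j}|p-c_j|^2\le C\delta^2R^2\int_{B^*}|\nabla p|^2,\qquad
|c_j-c|\le\frac1{|Z_j|}\int_{\Omega(x,4R)}|p-c|\le C_\delta R\av{\nabla p}_{1,B^*}.
\]
Inserting these bounds into \eqref{Cacc} and using $R^{-1}\le\delta$, we obtain \eqref{RH}.

\emph{Step 3: Summation.} Let $\{x_i\}$ be a maximal $R$-separated subset of $\Omega$, with associated sets $B_i$ and $B_i^*$. Put
\[
X:=\Big(\sum_i|B_i|\,\av U^q_{2,B_i}\Big)^{1/q}\le C_R\norm U_{(q,2)}<\infty.
\]
Only finitely many $x_i$ are not remote. Let $K_0$ be the union of the corresponding sets $B_i$. By the doubling property, a set $B_i^*$ with remote center meets at most $C$ of the sets $B_j$, and all of these have measure comparable to $|B_i|$. Likewise, each $B_j$ meets at most $C$ sets $B_i^*$ with remote center. We multiply the $q$-th power of \eqref{RH} by $|B_i|$ and sum, which gives
\[
X\le C\delta X+C_\delta\norm U_q+C_R\big(\norm f_{(q,2)}+\norm U_{L^2(K_0)}\big).
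\]
We now fix $\delta$ with $C\delta\le\frac12$. For every $R\ge3/\delta$ we then have
\begin{equation}\label{X}
X\le C\norm U_q+C_R\big(\norm f_{(q,2)}+\norm U_{L^2(K_0)}\big),
\end{equation}
where the first constant does not depend on $R$.

\emph{Step 4: Absorption.} Let $\eps>0$. By (W2) we can choose $R$ such that $|\Gamma\cap B_i|\le\eps|B_i|$ for all but finitely many $i$. We add the exceptional sets $B_i$ to $K_0$. H\"older's inequality gives
\[
\norm U_{L^q(\Gamma)}\le\Big(\sum_i|\Gamma\cap B_i|^{1-\frac q2}\norm U^q_{L^2(B_i)}\Big)^{1/q}\le\eps^{\frac1q-\frac12}X+C_R\norm U_{L^2(K_0)}.
\]
Together with \eqref{layer} and \eqref{X}, this implies
\[
\norm U_q\le C\eps^{\frac1q-\frac12}\norm U_q+C_R\big(\norm f_{(q,2)}+\norm U_{L^2(K_0)}\big).
\]
Since $q<2$, the first term on the right can be absorbed for small $\eps$. Finally, Lemma \ref{Local}(a) with $r=2$ bounds $\norm U_{L^2(K_0)}$ by the right-hand side of \eqref{apriori} for a bounded open set $K\supset K_0$.
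\end{proof}

\begin{thm}\label{Spectrum}
Let $\Omega$ be wide at infinity, let $q\in(1,\infty)$, and assume \eqref{H}. Then $\sigma(A_q)\subset[0,\infty)$.
\end{thm}

\begin{proof}
The case $q=2$ is clear, so by \eqref{dual} we may assume $q<2$. The set $\C\setminus(-\infty,0]$ is connected and contains a point $\mu$ for which $\mu+A_q$ is invertible. If the assertion fails, this set contains a boundary point $\lambda$ of $\sigma(-A_q)$. Such a point is an approximate eigenvalue: there are $v_j\in D_q$ with $\norm{v_j}_q=1$ and $(\lambda+A_q)v_j\to0$ in $L^q$.

With $N$ as in \eqref{smooth}, put $u_j:=(\mu-\lambda)^N(\mu+A_q)^{-N}v_j$. The identity
\[
(\mu-\lambda)(\mu+A_q)^{-1}v=v-(\mu+A_q)^{-1}(\lambda+A_q)v
\]
shows that $u_j-v_j\to0$ in $L^q$. By \eqref{smooth}, $\norm{(\lambda+A_q)u_j}_{(q,2)}\to0$. The sequence $(u_j)$ is bounded in $W^{2,q}(\Omega)$, so a subsequence converges in $W^{1,q}(K)$ by Rellich's theorem. By \eqref{apriori}, this subsequence converges in $W^{2,q}(\Omega)$. Its limit $u\in D_q$ satisfies $\norm u_q=1$ and solves \eqref{res} with $f=0$.

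By \eqref{sum}, $U\in L^r(\Omega)$ for all $r\in[q,\infty)$. In particular $\nabla p\in G^{q'}$, so $\nabla p$ annihilates $\bar u\in L^q_\sigma$. Testing \eqref{res} with $\bar u$ gives $\lambda\norm u_2^2+\norm{\nabla u}_2^2=0$. Hence $u=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Well-posedness implies \eqref{H} by Proposition \ref{Reduction}. Conversely, assume \eqref{H}. By Theorem \ref{Spectrum}, $\sigma(A_q)\subset[0,\infty)$, so $ik+A_q$ is invertible for every real $k\neq0$. Proposition \ref{Reduction} now gives well-posedness.
\end{proof}

\section{Rough half-spaces and perforated domains}

We turn to Corollary \ref{Rough} and Theorem \ref{Counter}. Let $Y:=(0,1)^n$, and let $\mathcal O$ be the union of the closed balls of radius $\frac14$ concentric with the cubes $z+Y$, $z\in\Z^n$. For a positive integer $m$, put
\[
S_\pm:=\{x\in\R^n:\pm x_1x_2>0\},\qquad
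\Omega_m:=\R^n\setminus\big((\mathcal O\cap S_+)\cup(m^{-1}\mathcal O\cap S_-)\big).
\]
Thus $S_+$ is tiled by cells of side $1$, $S_-$ is tiled by cells of side $1/m$, and each cell contains one hole. The domain $\Omega_m$ is uniformly smooth.

In each cell $Q$, we extend a function into the hole by subtracting its mean over $Q\cap\Omega_m$, applying a fixed Sobolev extension operator, and adding the mean again. This defines an extension operator $E$ with
\begin{equation}\label{ext}
\norm{\nabla E\phi}_{L^r(Q)}\le C_r\norm{\nabla\phi}_{L^r(Q\cap\Omega_m)},\qquad1\le r<\infty.
\end{equation}
In $\Omega_m$ the inner and the Euclidean distance are comparable, and $|\Omega_m(x,R)|\simeq R^n$. Hence \eqref{ext} and the Euclidean Poincar\'e inequality imply (W1).

\subsection{The Helmholtz decomposition}

We use a simple large-scale Calder\'on--Zygmund estimate, in the spirit of \cite{AL,CP}. Write $[F]_R(x):=\av F_{2,B_R(x)}$, and let $\varrho_R$ be a standard mollifier supported in $B_R(0)$.

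\begin{lem}\label{CZ}
Let $q>2$, $\nabla\phi,J\in L^2(\R^n)^n$, $\Div J=0$ and $F\in L^q(\R^n)^n$. Suppose that, at every point and for all $R\ge R_0\geq1$,
\begin{align}
[\nabla\phi]_R&\le C_0\big(R^{-1}\inf_c[\phi-c]_{3R}+[F]_{3R}\big),\label{CZ1}\\
|\varrho_R*(J-\nabla\phi)|&\le C_0\big(R^{-1/2}[\nabla\phi]_R+[F]_R\big).\label{CZ2}
\end{align}
Then $\norm{[\nabla\phi]_1}_q\le C(n,q,C_0,R_0)\norm F_q$.
\end{lem}

\begin{proof}
The quantity $N(R):=\norm{[\nabla\phi]_R}_q$ is finite, since $[\nabla\phi]_R\in L^2\cap L^\infty$. It satisfies $N(R)\le L^{n/2}N(LR)$ for $L\ge1$, and $N(4R)\le CN(R)$ by a covering argument. Also $\norm{[G]_R}_q\le\norm G_q$ for every $G$, because $q\ge2$.

Put $\phi_R:=\varrho_R*\phi$. Then $\nabla\phi_R=\nabla\Delta^{-1}\Div\big(\varrho_R*(\nabla\phi-J)\big)$. The boundedness of the Riesz transforms and \eqref{CZ2} give
\[
\norm{\nabla\phi_R}_q\le CR^{-1/2}N(R)+C\norm F_q.
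\]
Writing $\phi=(\phi-\phi_R)+\phi_R$ and using Poincar\'e's inequality for $\phi_R$, we find
\[
\inf_c[\phi-c]_{3LR}\le CR[\nabla\phi]_{4LR}+CLR[\nabla\phi_R]_{3LR}.
\]
Thus \eqref{CZ1} at radius $LR$ yields
\[
N(LR)\le C\big(L^{-1}+R^{-1/2}L^{n/2}\big)N(LR)+C\norm F_q,
\]
with $C$ independent of $L$ and $R$. We choose first $L$ and then $R$ large and absorb the first term on the right. The claim follows from $N(1)\le(LR)^{n/2}N(LR)$.
\end{proof}

\begin{prop}\label{Helm}
Let $\Omega$ be as in Corollary \ref{Rough}, or let $\Omega=\Omega_m$. Then, for all $q\in(1,\infty)$, $C_0^\infty(\overline\Omega)$ is dense in $\dot W^{1,q}(\Omega)$ and \eqref{H} holds.
\end{prop}

\begin{proof}
Elements of $\dot W^{1,q}(\Omega)$ extend to $\dot W^{1,q}(\R^n)$, by reflection across the graph or by \eqref{ext}. Density thus follows from the density of $C_0^\infty(\R^n)$ in $\dot W^{1,q}(\R^n)$.

For $F\in C_0^\infty(\Omega)^n$, let $\nabla\phi:=(I-P_2)F$. It suffices to prove
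\begin{equation}\label{Q}
\norm{\nabla\phi}_{L^q(\Omega)}\le C\norm F_q\qquad\text{for all }q>2.
\end{equation}
Indeed, by the symmetry of $P_2$ the estimate then holds for all $q\in(1,\infty)$. The field $F-\nabla\phi$ annihilates $\nabla C_0^\infty(\overline\Omega)$, hence $G^{q'}$, and so it lies in $L^q_\sigma$. By approximation, $L^q=L^q_\sigma+G^q$ for every $q$. The sum is direct, because $L^q_\sigma\cap G^q$ annihilates $G^{q'}+L^{q'}_\sigma=L^{q'}$.

By Lemma \ref{Local}(b), $\norm{\nabla\phi}_q\le C(\norm F_q+\norm{\nabla\phi}_{(q,2)})$ for $q>2$. So \eqref{Q} follows once Lemma \ref{CZ} applies to a suitable extension of $\phi$.

\emph{Rough half-space.} Let $b:=1+2\norm\gamma_\infty$. The map
\[
y\mapsto\big(y',\,y_n+\gamma(y')(1-y_n/b)_+\big)
\]
is bi-Lipschitz from $\R^n_+$ onto $\Omega$, and it is the identity for $y_n>b$. We pull $\phi$ back and extend it evenly in $y_n$. For the resulting function $\tilde\phi$, a field of the form $J=a\nabla\tilde\phi-\tilde F$ is solenoidal in $\R^n$. Here $\norm{\tilde F}_q\le C\norm F_q$, and the matrix $a$ is bounded, uniformly elliptic, and equal to $I$ for $|y_n|>b$. Now \eqref{CZ1} is Caccioppoli's inequality. Estimate \eqref{CZ2} follows from the Cauchy--Schwarz inequality, since the slab $\{|y_n|\le b\}$ meets $B_R(x)$ in a set of measure at most $CR^{n-1}$.

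\emph{Perforated domain.} We write $\phi$ for $E\phi$ and extend $F$ by zero. The field $J:=1_\Omega(\nabla\phi-F)$ is solenoidal in $\R^n$. Caccioppoli's inequality in $\Omega$ and \eqref{ext} give \eqref{CZ1} with $R_0=\sqrt n$.

Let $\chi_j$ be the usual corrector, that is, the $\Z^n$-periodic function for which $x_j+\chi_j$ is harmonic in $\R^n\setminus\mathcal O$ with vanishing normal derivative. Both $\chi_j$ and $\nabla\chi_j$ are bounded. The field $b_j:=1_{\R^n\setminus\mathcal O}(e_j+\nabla\chi_j)$ is solenoidal in $\R^n$. By the cubic symmetry of the cell its mean is $a_0e_j$, where $a_0=\int_Y|b_j|^2>0$ is independent of $j$. Let $\beta$ be a periodic solution of $\Delta\beta=b_j-a_0e_j$. Then $(\Sigma_j)_{il}:=\partial_l\beta_i-\partial_i\beta_l$ is a bounded skew-symmetric matrix with $\Div\Sigma_j=b_j-a_0e_j$.

Let $\psi\in C_0^\infty(S_+)$. We have $J_j=(\nabla\phi-F)\cdot b_j-J\cdot\nabla\chi_j$ in $S_+$, and $\int J\cdot\nabla(\psi\chi_j)=0$. Together with the skew-symmetry of $\Sigma_j$, this gives
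\[
\int\psi\,(J_j-a_0\partial_j\phi)=\int\chi_jJ\cdot\nabla\psi-\int\nabla\phi\cdot\Sigma_j\nabla\psi-\int\psi F\cdot b_j.
\]
For $\psi\in C_0^\infty(S_-)$ the identity holds with $m^{-1}\chi_j(m\,\cdot)$, $m^{-1}\Sigma_j(m\,\cdot)$ and $b_j(m\,\cdot)$, and \emph{with the same constant} $a_0$. Hence
\[
\Big|\int\psi\,(J-a_0\nabla\phi)\Big|\le C\int|\nabla\psi|\big(|\nabla\phi|+|F|\big)+C\int|\psi||F|\qquad\text{for }\psi\in C_0^\infty(S_+\cup S_-).
\]
We take $\psi=\theta\varrho_R(x-\cdot)$. Here $\theta$ is a smooth cut-off function with bounded gradient that vanishes near $\{x_1x_2=0\}$ and equals $1$ outside the unit neighborhood $Z$ of this set. Since $|Z\cap B_R(x)|\le CR^{n-1}$, we obtain
\begin{align*}
|\varrho_R*(J-a_0\nabla\phi)|(x)&\le CR^{-n}\int_{Z\cap B_R(x)}|\nabla\phi|+CR^{-1}[\nabla\phi]_R(x)+C[F]_R(x)\\
&\le CR^{-1/2}[\nabla\phi]_R(x)+C[F]_R(x).
\end{align*}
This is \eqref{CZ2} for the field $J/a_0$.
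\end{proof}

\begin{proof}[Proof of Corollary \ref{Rough}]
Combine Theorem \ref{Main} with Proposition \ref{Helm}.
\end{proof}

\begin{rem}\label{RemSteady}
The steady-state estimate $\norm{\nabla^2u}_q+\norm{\nabla p}_q\le C\norm f_q$ for $g=0$, $h=0$ does not extend from $\R^n_+$ to $\Omega=\{x_n>\sin x_1\}$, for any $q$. This is why Corollary \ref{Rough} is restricted to the oscillatory part.

To see this, note that an affine function vanishing on a period cell of $\partial\Omega$ is zero. By compactness and summation over the cells, $\norm u_{W^{1,q}(\Omega\cap\{x_n<3\})}\le C\norm{\nabla^2u}_q$ whenever $u|_{\partial\Omega}=0$. Hence $\norm{\nabla^2(\theta u)}_q\le C\norm{\nabla^2u}_q$ for a smooth function $\theta(x_n)$ equal to $0$ below $2$ and to $1$ above $3$.

Choose a solenoidal $v\in C_0^\infty(\R^n)^n$ with $v=0$ and $\partial_nv\not\equiv0$ on $\{x_n=0\}$. Suppose the forces $-(\Delta v)(\eps\,\cdot)$ admitted solutions $u^\eps$ obeying the estimate. A subsequence of $\eps^2(\theta u^\eps)(\cdot/\eps)$ would converge weakly in $W^{2,q}_{\rm loc}(\R^n)$ to a field $u_0$ with $\nabla^2u_0\in L^q$. This field vanishes for $x_n<0$, and it solves the steady problem in $\R^n_+$ with force $-\Delta v$ and a pressure gradient in $L^q$. By \cite[Theorem IV.3.2]{Ga}, $u_0=v+ax_n$ in $\R^n_+$ for a constant vector $a$. Since $\partial_nu_0$ has zero trace, $\partial_nv=-a$ on $\{x_n=0\}$, which is impossible.
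\end{rem}

\subsection{Failure of maximal regularity}

\begin{proof}[Proof of Theorem \ref{Counter}]
We take $\Omega=\Omega_m$, with $m$ to be chosen. Assertion (i) has already been shown. Let
\[
\Lambda:=\{\lambda\in\C:\re\lambda\ge0,\ |\lambda|\le2\pi/\per_0\}.
\]
We shall prove that $\lambda+A_q$ is not invertible if $\lambda\in\Lambda\setminus\{0\}$ and $q\ge q_0$. By \eqref{dual}, the same then holds for $q\le q_0'$. The choice $\lambda=2\pi i/\per$ and Proposition \ref{Reduction} give ill-posedness. The choice $\lambda=2\pi/\per_0$ and the spectral inclusion theorem for semigroups give the lower bound for $\norm{e^{-tA_q}}$.

\emph{Step 1: Permeabilities.} For $\re\lambda\ge0$, let $(w_j^\lambda,\pi_j^\lambda)$ be the $\Z^n$-periodic solution of
\[
\lambda w-\Delta w+\nabla\pi=e_j,\quad\Div w=0\quad\text{in }\R^n\setminus\mathcal O,\qquad w=0\quad\text{on }\mathcal O.
\]
By Poincar\'e's inequality and the Lax--Milgram lemma, it exists and depends continuously on $\lambda$. It is smooth up to $\partial\mathcal O$. Moreover $w_j^\lambda\neq0$, because $e_j$ is not the gradient of a periodic function on the connected set $\R^n\setminus\mathcal O$. By symmetry, $\int_Yw_j^\lambda=k(\lambda)e_j$ with $k(\lambda)$ independent of $j$. Testing with $\overline{w_j^\lambda}$ gives
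\[
\overline{k(\lambda)}=\lambda\norm{w_j^\lambda}^2_{L^2(Y)}+\norm{\nabla w_j^\lambda}^2_{L^2(Y)},
\]
so $\re k(\lambda)>0$. The corresponding solution for the holes $m^{-1}\mathcal O$ is
\[
\big(m^{-2}w_j^{\lambda/m^2}(m\,\cdot),\ m^{-1}\pi_j^{\lambda/m^2}(m\,\cdot)\big).
\]
Accordingly, we put $\kappa_+:=k(\lambda)$ and $\kappa_-:=m^{-2}k(\lambda/m^2)$, and let $\kappa$ be the function equal to $\kappa_\pm$ on $S_\pm$.

We have $\kappa_-/\kappa_+\notin(-\infty,0]$, and $|\kappa_-/\kappa_+|\le Cm^{-2}$ uniformly on the compact set $\Lambda$. The principal branch of $\arctan$ has positive real part on the right half of the open unit disc. We can therefore fix $m$ so large that, for all $\lambda\in\Lambda$,
\begin{equation}\label{alpha}
\alpha:=\frac4\pi\arctan\sqrt{\kappa_-/\kappa_+}\qquad\text{satisfies}\qquad0<\re\alpha\le1-\frac2{q_0}.
\end{equation}
From now on, $\lambda\in\Lambda\setminus\{0\}$ and $q\ge q_0$ are fixed.

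\emph{Step 2: A singular solution.} We use the checkerboard solution of \cite{Ke}, with complex coefficients. In polar coordinates $(\rho,\vartheta)$ of the $(x_1,x_2)$-plane, let $v:=\rho^\alpha\Theta(\vartheta)$, where $\Theta(\vartheta+\pi)=-\Theta(\vartheta)$ and
\[
\Theta(\vartheta):=\begin{cases}\cos\big(\alpha(\vartheta-\frac\pi4)\big),&0\le\vartheta\le\frac\pi2,\\[2pt]
-\cot\big(\frac{\alpha\pi}4\big)\sin\big(\alpha(\vartheta-\frac{3\pi}4)\big),&\frac\pi2\le\vartheta\le\pi.\end{cases}
\]
The function $v$ is continuous, and it is harmonic in each quadrant. The function $\kappa\Theta'$ is continuous as well, because $\tan^2(\alpha\pi/4)=\kappa_-/\kappa_+$. Since $\re\alpha>0$, it follows that $\Div(\kappa\nabla v)=0$ in $\R^2$, and that $\nabla v\in L^r_{\rm loc}$ for some $r>2$. Hence $\kappa\nabla v=\nabla^\perp\tilde v$ for a locally bounded function $\tilde v$, where $\nabla^\perp:=(-\partial_2,\partial_1)$.

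We regard $v$ and $\tilde v$ as functions on $\R^n$, and complete $\nabla^\perp$ by zero components. Choose $\chi\in C_0^\infty(\R^n)$ equal to $1$ near the origin, and put
\[
f:=v\nabla\chi-\kappa^{-1}\tilde v\,\nabla^\perp\chi.
\]
This field is bounded and compactly supported, and $\kappa(\nabla(\chi v)-f)=\nabla^\perp(\chi\tilde v)$. Moreover, $|\partial_\rho v|=|\alpha\Theta|\rho^{\re\alpha-1}$, and $q(1-\re\alpha)\ge2$ by \eqref{alpha}. Therefore
\begin{equation}\label{sing}
\Div\big(\kappa(\nabla(\chi v)-f)\big)=0,\qquad\nabla(\chi v)\in L^2(\R^n)^n\setminus L^q(\R^n)^n.
\end{equation}

\emph{Step 3: Rescaling.} Suppose that $\lambda+A_q$ is invertible. For $\eps>0$, let $(u,\nabla p)\in D_2\times G^2$ solve \eqref{res} with right-hand side $f(\eps\,\cdot)$. By \eqref{sum}, $\norm U_{(2,q)}<\infty$, so $U\in L^q$. The density statement in Proposition \ref{Helm} shows that $u\in L^q_\sigma$. Thus $u=(\lambda+A_q)^{-1}P_qf(\eps\,\cdot)$, and consequently
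\[
\norm U_r\le C\norm{f(\eps\,\cdot)}_r\le C\eps^{-n/r}\qquad\text{for }r\in\{2,q\}.
\]
Extend $u$ by zero, and put $u_\eps:=u(\cdot/\eps)$ and $p_\eps:=\eps(Ep)(\cdot/\eps)$. Then
\begin{equation}\label{scaled}
\lambda u_\eps-\eps^2\Delta u_\eps+\nabla p_\eps=f\quad\text{in }\eps\Omega,\qquad\Div u_\eps=0\quad\text{in }\R^n.
\end{equation}
By \eqref{ext}, the functions $u_\eps$, $\eps\nabla u_\eps$ and $\nabla p_\eps$ are bounded in $L^2(\R^n)\cap L^q(\R^n)$. We normalize $p_\eps$ to have mean zero on $B_1(0)$. Along a sequence $\eps\to0$ we then have $u_\eps\rightharpoonup u_0$ in $L^2$ and $p_\eps\to p_0$ in $L^2_{\rm loc}$, with $\Div u_0=0$ and $\nabla p_0\in L^2\cap L^q$.

\emph{Step 4: Darcy's law.} We identify the limit by \textsc{Tartar}'s method of oscillating test functions \cite{Ta}. Fix a sign and let $\psi\in C_0^\infty(S_\pm)$. Let $(w,\pi)$ be the periodic solution from Step 1 that belongs to $e_j$ and to the holes in $S_\pm$. Put $w_\eps:=w(\cdot/\eps)$ and $\pi_\eps:=\pi(\cdot/\eps)$. Since $S_\pm$ is invariant under dilations,
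\[
\lambda w_\eps-\eps^2\Delta w_\eps+\eps\nabla\pi_\eps=e_j\quad\text{in }\eps\Omega\cap S_\pm.
\]
We test this equation with $\psi u_\eps$, test \eqref{scaled} with $\psi w_\eps$, and subtract. The result is
\begin{multline*}
\int\psi\,u_\eps\cdot e_j-\int(\psi f+p_\eps\nabla\psi)\cdot w_\eps\\
=\eps\int\Big(u_\eps\cdot(\nabla\psi\cdot\eps\nabla)w_\eps-w_\eps\cdot(\nabla\psi\cdot\eps\nabla)u_\eps-\pi_\eps u_\eps\cdot\nabla\psi\Big)=O(\eps).
\end{multline*}
As $w_\eps\rightharpoonup\kappa_\pm e_j$ in $L^2_{\rm loc}$, we conclude that $u_0=\kappa(f-\nabla p_0)$ in $S_+\cup S_-$, that is, almost everywhere in $\R^n$.

Since $\Div u_0=0$, it follows from \eqref{sing} that $z:=p_0-\chi v$ satisfies $\Div(\kappa\nabla z)=0$, with $\nabla z\in L^2(\R^n)^n$. By density we may test with $\bar z$, and $\re\kappa_\pm>0$ yields $\nabla z=0$. Hence $\nabla(\chi v)=\nabla p_0\in L^q$, which contradicts \eqref{sing}.
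\end{proof}

\end{document}
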